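\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rn}{\mathbb{R}^{n}}
\newcommand{\Hp}{\mathcal{H}^{p}_{FIO}}
\newcommand{\Sp}{S^{*}(\mathbb{R}^{n})}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\w}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
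\numberwithin{equation}{section}

\title[Rough cutoffs and Hardy spaces for FIOs]{Rough parabolic cutoffs and Hardy spaces for Fourier integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hardy spaces for Fourier integral operators $\Hp(\Rn)$ are known to be characterized by the $L^p$ norms of smooth parabolic frequency localizations. We determine how much of the smoothness can be removed. For $1<p\le2$ we give a necessary and sufficient condition on the profile of the cutoffs. For all $1<p<\infty$ we find the admissible Bochner--Riesz orders $\delta\ge0$, including the endpoints. In particular, sharp cutoffs to paraboloids characterize $\Hp(\Rn)$ if and only if $\frac{2n}{n+1}<p\le p_n$, where $p_n=\frac{4n-2}{n-1}$ for $2\le n\le4$ and $p_n=\frac{2n-2}{n-3}$ for $n\ge5$.
\end{abstract}

\maketitle

\section{Introduction}

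Littlewood--Paley theory describes $L^p(\Rn)$, $1<p<\infty$, through frequency localizations, and on the real line one may localize with indicator functions. In higher dimensions, cutoffs with curved boundaries need some smoothness. By Fefferman's argument \cite{Fef}, the indicator function of a ball or of a solid paraboloid is an $L^p$ multiplier only for $p=2$. We study the corresponding question for the Hardy spaces for Fourier integral operators (FIOs), where the answer is different.

These spaces, $\Hp=\Hp(\Rn)$, were introduced by Smith \cite{Smith} for $p=1$ and by Hassell, Portal and Rozendaal \cite{HPR} for $1\le p\le\infty$. They are invariant under suitable FIOs of order zero, and they recover the $L^p$ estimates of \cite{SSS}. Fix a real-valued $q\in C_c^\infty(\Rn)$ with $q(\zeta)=1$ for $|\zeta|\le2$. For $p<\infty$, the $\Hp$ norm of $f$ is equivalent to
\begin{equation}\label{eq:norm}
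\|q(D)f\|_p+\Big(\int_{\Sp}\Big(\int_0^1\fint_{B_{\sqrt\sigma}(x,\w)}|\psi_{\nu,\sigma}(D)f(y)|^2\ud y\ud\nu\frac{\ud\sigma}{\sigma}\Big)^{\frac p2}\ud x\ud\w\Big)^{\frac1p}.
\end{equation}
Here $\Sp=\Rn\times S^{n-1}$; the balls and the wave packets $\psi_{\nu,\sigma}$ are recalled in Section \ref{sec:cutoffs}.

Rozendaal \cite[Theorem 1.1]{Roz} proved, for $1<p<\infty$, that
\begin{equation}\label{eq:Roz}
\|f\|_{\Hp}\eqsim\|q(D)f\|_p+\Big(\int_{\Sp}|\ph_\w(D)f(x)|^p\ud x\ud\w\Big)^{1/p},
\end{equation}
where $\ph_\w$ is a specific smooth cutoff to a paraboloid with axis $\w$. With classical Hardy spaces in place of $L^p$, this was extended to $p=1$ by Fan, Liu, Rozendaal and Song \cite{FLRS}, and to $p<1$ by Liu, Rozendaal and Song \cite{LRS}. All these results use smooth cutoffs and the rapid decay of their kernels. Our aim is to decide when \eqref{eq:Roz} survives without smoothness.

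The relevant paraboloids are the level sets of
\[
s_\w(\zeta):=|\zeta|-\w\cdot\zeta=\tfrac12|\zeta|\,|\hat\zeta-\w|^2.
\]
A \emph{profile} is an $m\in L^1(\R)$ that is supported in $[-1,1]$, is smooth on a neighborhood of $(-\infty,0]$, and does not vanish almost everywhere on $(0,1)$. Set
\begin{equation}\label{eq:cutoffs}
\ph^m_\w(\zeta):=(1-q(\zeta))|\zeta|^{\frac{n-1}4}m(s_\w(\zeta)),\qquad V_mf(x,\w):=\ph^m_\w(D)f(x).
\end{equation}
Only the values of $m$ on $[0,1]$ matter here. Up to low frequencies and normalizing factors, the cutoffs in \cite{Roz} have this form with $m$ smooth. For each $f\in\Sw'(\Rn)$ one can define $V_mf$ as a distribution on $\Sp$ (see Section \ref{subsec:lower}). We call $m$ \emph{$p$-admissible} if the conclusion of \cite[Theorem 1.1]{Roz} holds for it. That is, $f\in\Sw'(\Rn)$ lies in $\Hp$ exactly when $q(D)f\in L^p(\Rn)$ and $V_mf\in L^p(\Sp)$, and
\[
\|f\|_{\Hp}\eqsim\|q(D)f\|_{L^p(\Rn)}+\|V_mf\|_{L^p(\Sp)}.
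\]
Our main result involves the exponent
\[
\delta(p):=(n-1)\Big(\frac12-\frac1p\Big)-\min\Big(1,\frac np\Big).
\]

\begin{theorem}\label{thm:main}
Let $n\ge2$, $p\in(1,\infty)$ and $\delta\ge0$. Let $m$ be a profile with $m(s)=(1-s)^\delta$ for $0\le s<1$. Then $m$ is $p$-admissible if and only if
\[
\delta>\frac np-\frac{n+1}2\qquad\text{and}\qquad
\begin{cases}\delta\ge\delta(p)&\text{if }p\ne n,\\ \delta>\delta(p)&\text{if }p=n.\end{cases}
\]
In particular, the sharp cutoffs to the paraboloids $\{s_\w\le1\}$ characterize $\Hp(\Rn)$ if and only if
\[
\frac{2n}{n+1}<p\le p_n:=\begin{cases}\frac{4n-2}{n-1}&\text{for }2\le n\le4,\\[2pt] \frac{2n-2}{n-3}&\text{for }n\ge5.\end{cases}
\]
\end{theorem}

Thus sharp cutoffs work for $\frac43<p\le6$ in the plane and for $\frac32<p\le5$ in $\R^3$, although none of the functions $\ind_{\{s_\w\le1\}}$ is an $L^p$ multiplier for $p\ne2$. The range is not symmetric under duality, and it contains its upper endpoint. For $p\le2$ we can treat every profile.

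\begin{theorem}\label{thm:profiles}
Let $n\ge2$ and $p\in(1,2]$. A profile $m$ is $p$-admissible if and only if
\begin{equation}\label{eq:condition}
\sum_{t\in\Z}|\widehat m(t)|^p\lb t\rb^{(n-1)(1-\frac p2)}<\infty.
\end{equation}
\end{theorem}

Conditions like \eqref{eq:condition} appear in the work on radial multipliers of Garrig\'os and Seeger \cite{GS} and of Heo, Nazarov and Seeger \cite{HNS}. There they can suffice only for $p<\frac{2n}{n+1}$; here the integration over $\w$ removes that restriction. Rough windows for modulation spaces, a related topic, are studied in \cite{CN,Toft}.

The proofs start from the identity $e^{its_\w(D)}f(x)=(e^{it|D|}f)(x-t\w)$, which expresses $V_mf$ as a weighted integral of a wave along light rays. Theorem \ref{thm:profiles} follows by bilinear interpolation between $p=1$ and $p=2$. Most of the work concerns $p>2$. There we use a two-ends reduction, in the spirit of Wolff \cite{Wolff}, and a selection of separated directions, in the spirit of Bourgain and Guth \cite{BG}. These lead to a bilinear estimate for light ray integrals, which we prove in a Lorentz rest frame, as is done for products of waves in \cite{Foschi}. We also need to control concentration of the energy density. For this we decompose it in frequency, following ideas from \cite{MSS,GWZ}, and use the decoupling theorem of Bourgain and Demeter \cite{BD}. Scales are combined with sharp maximal functions, much as in \cite{PRS}.

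Section \ref{sec:cutoffs} reduces admissibility to an upper bound. Section \ref{sec:waves} contains estimates for waves at unit frequency, and Section \ref{sec:rays} contains the estimates for their light ray integrals. Both theorems are proved in Section \ref{sec:char}.

\subsection{Notation}

Throughout, $n\ge2$ and
\[
d:=n-1,\qquad r_0:=2+\tfrac4d,\qquad r_1:=4+\tfrac1d.
\]
We write $\lb x\rb=(1+|x|^2)^{1/2}$, $\hat\zeta=\zeta/|\zeta|$ and $\widehat f(\zeta)=\int e^{-ix\cdot\zeta}f(x)\ud x$. Averages are denoted by $\fint$. The letters $T,R,L,L',H$ denote powers of two that are at least $1$, and their roots are rounded to powers of two when needed. The exponent $N$ is large and $\eps>0$ is arbitrarily small. The constants $c,C>0$ may change from line to line.

\section{Hardy spaces for FIOs and parabolic cutoffs}\label{sec:cutoffs}

Here we show that one half of admissibility is automatic, and we prove a lemma for combining dyadic frequencies.

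\subsection{Smooth cutoffs}

The balls in \eqref{eq:norm} refer to a doubling metric $\varrho$ on $\Sp$ with $\varrho^2\eqsim|x-y|^2+|\w\cdot(x-y)|+|\w-\nu|^2$. The wave packet $\psi_{\nu,\sigma}$ is supported where $|\zeta|\eqsim\sigma^{-1}$ and $|\hat\zeta-\nu|\lesssim\sqrt\sigma$. It satisfies $|(\nu\cdot\nabla)^k\partial^\alpha\psi_{\nu,\sigma}|\lesssim\sigma^{-d/4+|\alpha|/2+k}$, and
\begin{equation}\label{eq:repro}
\int_0^1\int_{S^{n-1}}\psi_{\nu,\sigma}(\zeta)^2\ud\nu\frac{\ud\sigma}\sigma=1\quad(|\zeta|\ge2).
\end{equation}
We use the following facts from \cite[Sections 6 and 7]{HPR}. The spaces $\Hp$, $1\le p<\infty$, form a complex interpolation scale with $\mathcal H^2_{FIO}=L^2$, and $\Sw(\Rn)$ is dense in them. One has $(\mathcal H^{p'}_{FIO})^*=\Hp$ for $1<p<\infty$. Also, $q(D):\Hp\to L^p$ is bounded, and the two norms are equivalent on functions with spectrum in a fixed compact set.

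Let $\Delta_{\w,j}$ be the linear map that multiplies $\w$ by $4^j$ and $\w^\perp$ by $2^j$. A \emph{box of generation $j\in\Z$} is a translate of $\Delta_{\w,j}^{-1}B(0,1)$. For fixed $\w$, let $\M F$ and $F^\#$ be the maximal and sharp maximal functions with respect to these boxes. The associated parabolic Hardy space has norm
\[
\|g\|_{H^p_\w}\eqsim\Big\|\Big(\sum_{j\in\Z}|\Phi(\Delta_{\w,j}^{-1}D)g|^2\Big)^{1/2}\Big\|_p
\]
for a suitable radial $\Phi\in C_c^\infty(\Rn\setminus\{0\})$. It equals $L^p$ for $1<p<\infty$, and the dual of $H^1_\w$ is normed by $\|F^\#\|_\infty$. Moreover, $\|F\|_p\lesssim\|F^\#\|_p$ for $F\in L^2$ and $2\le p<\infty$. See \cite{Bow,CT,Stein}. By rotation, the constants do not depend on $\w$.

The following is a variant of the upper bound in \cite{Roz}.

\begin{lemma}\label{lem:smooth}
Let $p\in[1,\infty)$ and $m\in C_c^\infty((-2,\frac32))$, and let $\mathfrak m$ be a standard symbol of order zero. Then, with $\ph_\w^m$ as in \eqref{eq:cutoffs},
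\[
\int_{S^{n-1}}\|\mathfrak m(D)\ph^m_\w(D)f\|_{H^p_\w}^p\ud\w\lesssim\|f\|_{\Hp}^p\quad(f\in\Sw(\Rn)).
\]
\end{lemma}

\begin{proof}
The multiplier $\eta_{\w,j}:=\Phi(\Delta_{\w,j}^{-1}\cdot)\mathfrak m\ph^m_\w$ vanishes for $j<-C$. Otherwise it has the same support and derivative bounds as $\psi_{\w,4^{-j}}$, up to constants. So $\eta_{\w,j}\psi_{\nu,\sigma}=0$ unless $\sigma\eqsim4^{-j}$, and integration by parts bounds the kernel of this product by $\sigma^{-n}(1+\varrho^2/\sigma)^{-N}$, as in \cite[Proposition 3.6]{Roz}. By \eqref{eq:repro},
\[
|\eta_{\w,j}(D)f(x)|\lesssim\sum_{k\ge0}2^{-kN}\Big(\int_{\sigma\eqsim4^{-j},\,\sigma<1}\fint_{B_{2^k\sqrt\sigma}(x,\w)}|\psi_{\nu,\sigma}(D)f(y)|^2\ud y\ud\nu\frac{\ud\sigma}\sigma\Big)^{1/2}.
\]
Take the $L^p(\Sp;\ell^2)$ norm. By \cite[Lemma 2.2]{Roz}, the change of aperture costs at most $C2^{kn}$.
\end{proof}

\subsection{The lower bound}\label{subsec:lower}

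Polar coordinates about $\hat\zeta$ give, for $|\zeta|\ge1$ and $F$ supported in $(-\infty,\frac32]$,
\begin{equation}\label{eq:polar}
|\zeta|^{d/2}\int_{S^{n-1}}F(s_\w(\zeta))\ud\w=c_n\int_0^{3/2}F(s)s^{\frac{n-3}2}\Big(2-\frac s{|\zeta|}\Big)^{\frac{n-3}2}\ud s.
\end{equation}
Let $m$ be a profile and $G\in C^\infty(S^{n-1};\Sw(\Rn))$. In the same coordinates, no $\zeta$ derivative of $\int\overline{\ph^m_\w(\zeta)}\widehat G(\zeta,\w)\ud\w$ falls on $m$. Hence $V_m^*$ maps $C^\infty(S^{n-1};\Sw(\Rn))$ continuously into $\Sw(\Rn)$, and this defines $V_m$ on $\Sw'(\Rn)$.

\begin{proposition}\label{prop:lower}
Let $p\in(1,\infty)$. A profile $m$ is $p$-admissible if and only if
\begin{equation}\label{eq:upper}
\|V_mf\|_{L^p(\Sp)}\lesssim\|f\|_{\Hp}\quad(f\in\Sw(\Rn)).
\end{equation}
In particular, smooth profiles are $p$-admissible.
\end{proposition}

\begin{proof}
By density, \eqref{eq:upper} extends to $\Hp$. It remains to prove the reverse inequality for each $f\in\Sw'(\Rn)$ such that $q(D)f$ and $V_mf$ lie in $L^p$.

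Choose $\tilde m\in C_c^\infty((0,1))$ with $|\tilde m|\le1$ and close in measure to $\ind_{\{m\ne0\}}m/|m|$ on $(0,1)$. For $F=\overline m\tilde m$, the function in \eqref{eq:polar} is then smooth in $|\zeta|^{-1}\in[0,1]$, with real part at least $c$. Its reciprocal agrees on $\{|\zeta|\ge2\}$ with a symbol $\mathfrak m$ of order zero. For $g\in\Sw(\Rn)$, Lemma \ref{lem:smooth} gives
\[
|\lb(1-q)^2(D)f,g\rb|=|\lb V_mf,V_{\tilde m}\mathfrak m(D)g\rb|\lesssim\|V_mf\|_p\|g\|_{\mathcal H^{p'}_{FIO}}.
\]
By duality, $\|(1-q)^2(D)f\|_{\Hp}\lesssim\|V_mf\|_p$. The rest of $f$ is $(2-q)(D)q(D)f$, whose $\Hp$ norm is at most $C\|q(D)f\|_p$.
\end{proof}

\subsection{Combining frequencies}

Fix smooth radial Littlewood--Paley cutoffs $\Psi_j$, $j\ge0$, supported where $|\zeta|\eqsim4^j$ and $|\zeta|\ge\frac74$, with sum $1$ for $|\zeta|\ge2$. For fixed $\w$, let $E_{j,l}F(x)$ be the average of $|F|$ over $x+\Delta_{\w,j}^{-1}B(0,2^{l/2})$.

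\begin{lemma}\label{lem:sharp}
Let $(m_T)_T\subseteq C_c^\infty((0,\frac32))$ be a finite family with $|m_T^{(k)}|\lesssim_kT^k$ for all $k\ge0$, and with $|\sum_{T\le L}m_T|\lesssim1$ for all $L$. For $g\in L^2(\Rn)$ and $J\ge0$, set
\[
F_{j,l}:=\sum_{T\ge2^{l/2}}\Psi_j(D)m_T(s_\w(D))g,\qquad F:=\sum_{j=0}^JF_{j,0}.
\]
Then, uniformly in $J$,
\[
F^\#\lesssim\M(|g|^2)^{1/2}+\sum_{l\ge0}\sup_j\M(E_{j,l}F_{j,l}).
\]
\end{lemma}

\begin{proof}
Let $Q\ni x$ be a box of generation $i$, and $Q^*$ the concentric box of generation $i-1$. For $j\le i$, the frequency localization of $F_{j,0}$ bounds its oscillation on $Q$ by $C2^{j-i}\M(E_{j,0}F_{j,0})(x)$. For $j=i+l>i$, one has $\fint_Q|F_{j,l}|\lesssim\fint_{Q^*}E_{j,l}F_{j,l}$.

What remains is $\sum_{j>i}(F_{j,0}-F_{j,j-i})$, which is a bounded multiplier applied to $g$. By Plancherel's theorem, $\ind_{Q^*}g$ contributes at most $C\M(|g|^2)^{1/2}(x)$ to its average over $Q$. In the coordinates $y=\Delta_{\w,j}x$, the kernel of the term $j=i+l$ is $O(\lb2^{-l/2}y\rb^{-N})$. Points of $Q$ and of $\Rn\setminus Q^*$ are at distance at least $2^l$ in these coordinates. Hence the rest of $g$ contributes $O(2^{-l}\M g(x))$ to this term.
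\end{proof}

\section{Waves at unit frequency}\label{sec:waves}

A parabolic rescaling turns each dyadic piece of $V_m$ into an operator at unit frequency. This section collects the estimates that we need for the resulting waves.

\subsection{Rescaling and kernel bounds}

Fix $\lambda\ge1$. For $\eta=(\xi,\tau)\in\R^d\times(0,\infty)$ and $v\in\R^d$, set
\[
h(\eta):=\frac{|\xi|^2}{\tau+\sqrt{\tau^2+|\xi|^2/\lambda}},\qquad\gamma(v):=\nabla h(v,1),\qquad s(\eta,v):=h(\eta)-\gamma(v)\cdot\eta.
\]
If $\w$ is the direction of $(v,\lambda^{1/2})$, then
\begin{equation}\label{eq:rescale}
s_\w(\lambda^{1/2}\xi,\lambda\tau)=s(\eta,v).
\end{equation}
The function $h$ is homogeneous of degree one and smooth in $\lambda^{-1}\in[0,1]$. Its graph lies in the null cone of the Lorentzian form
\begin{equation}\label{eq:form}
[P,P]:=\lambda^{-1}P_0^2+2P_0\tau-|\xi|^2,\qquad P=(P_0,\xi,\tau),
\end{equation}
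whose determinant has modulus one. The map $\gamma$ parametrizes a convex hypersurface with nonvanishing curvature and with normal $(v,1)$. On compact sets, $s(\eta,v)\eqsim|\nabla_vs(\eta,v)|^2\eqsim|\xi/\tau-v|^2$.

Fix $a,\tilde a\in C_c^\infty(\{\tau>0\})$ with $\tilde a=1$ near $\supp a$, and write
\[
u(t):=e^{ith(D)}a(D)f,\qquad\Sigma:=\nabla h(\supp\tilde a),\qquad J_T:=[T,4T].
\]
All estimates below are uniform in $\lambda$ and for $a$ in bounded sets.

We need nested partitions of unity, so we use the cardinal B-spline $b=\ind_{[0,1]}*\dots*\ind_{[0,1]}$ of large order $N_0$. Its integer translates sum to $1$, and
\begin{equation}\label{eq:refine}
b=\sum_{i=0}^{N_0}c_ib(2\cdot-i),\qquad c_i\ge0,\qquad\sum_ic_{2i}=\sum_ic_{2i+1}=1.
\end{equation}
For dyadic $\ka\le1$, a \emph{$\ka$-cap} is an index $\theta\in\ka\Z^d$ such that $b_\theta(\eta):=\prod_ib((\xi_i/\tau-\theta_i)/\ka)$ does not vanish identically on $\supp\tilde a$. Set $u_\theta:=b_\theta(D)u$ and $f_\theta:=(\tilde a\tilde b_\theta)(D)f$, where $\tilde b_\theta$ is a smooth cutoff of the same type that equals $1$ on $\supp b_\theta$. Then $\|f_\theta\|_\infty\lesssim\|f\|_\infty$.

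Let $W_\theta(t,\cdot)$ be the kernel of $e^{ith}ab_\theta$. Decomposing into $|t|^{-1/2}$-caps and integrating by parts, as in \cite{SSS}, one gets the standard bound
\begin{equation}\label{eq:kernel}
|W_\theta(t,y)|\lesssim|t|^{-d/2}\lb\dist(y,-t\Sigma)\rb^{-N}\Big\lb\frac{y+t\gamma(\theta)}{\ka t}\Big\rb^{-N}\quad(\ka^2|t|\gtrsim1).
\end{equation}
For $\ka^2|t|\le1$ the kernel has bounded $L^1$ norm. Hence
\begin{equation}\label{eq:sup}
\|u_\theta(t)\|_\infty\lesssim\lb\ka^2t\rb^{d/2}\|f\|_\infty\quad(t\in\R).
\end{equation}
If $s(\cdot,v)\gtrsim1$ on $\supp\tilde a$, then $\gamma(v)-\Sigma$ is transversal to the radial direction, because $(\gamma(v)-\nabla h(\eta))\cdot\eta=-s(\eta,v)$. In that case
\begin{equation}\label{eq:transversal}
\sup_y\int_\R\big\lb\dist\big(y,t(\gamma(v)-\Sigma)\big)\big\rb^{-2}\ud t\lesssim1,
\end{equation}
and the same holds for the sum over $t\in\Z$.

Let $w_R(x):=R^{-n}\lb x/R\rb^{-2n}$ and $\|f\|_{(R)}:=\||f|^2*w_R\|_\infty^{1/2}$. Up to constants, $\|f\|_{(R)}$ decreases in $R$. If $\mathfrak m$ is a matrix-valued multiplier with $\|\partial^\alpha\mathfrak m\|\lesssim R^{|\alpha|}$ for $|\alpha|\le n$, then
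\begin{equation}\label{eq:local}
|\mathfrak m(D)g|^2*w_R\lesssim|g|^2*w_R.
\end{equation}
After scaling, this is the boundedness of multiplication by a $C^n$ function on $W^{-n,2}$. In particular, $\sum_\theta|f_\theta|^2*w_R\lesssim|f|^2*w_R$ if $\ka\ge1/R$. We also have
\begin{equation}\label{eq:energy}
|u(t)|^2*w_R\lesssim\lb t/R\rb^d\|f\|_{(R)}^2.
\end{equation}
For $|t|\le R$ this follows from \eqref{eq:local}. For $|t|>R$, it suffices to bound the average over $B(x,R)$. The part of $f$ within distance $3R$ of $x+t\Sigma$ has squared $L^2$ norm $O(|t|^dR\|f\|_{(R)}^2)$, and we apply Plancherel's theorem to it. By \eqref{eq:kernel}, the rest contributes $O(|t|^{d/2}R^{1-N}\|f\|_{(R)})$ pointwise.

\subsection{Local smoothing}

We need an auxiliary local smoothing estimate without an $\eps$ loss. Such an estimate is proved in \cite{HNS} for exponents above $2+\frac4{d-2}$. We require slightly smaller exponents, so we include a proof. It combines decoupling with the count of distant interactions from \cite{HNS}.

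\begin{proposition}\label{prop:smoothing}
Let $d\ge3$, $\|f\|_\infty\le1$ and $\beta\ge1$. Let $Z$ be a $1$-separated set of points $z=(t,x)$ with $t\ge1$ and $|u(z)|\ge t^{d/2}/\beta$, and let $Z_T$ be its part with $t\in J_T$. Then
\begin{align}
\#(Z_T\cap B)&\lesssim\beta^{r_0}L^{1+\eps}\quad\text{for each ball $B$ of radius }L\le T,\label{eq:frostman}\\
\sum_{z\in Z}t^d&\lesssim\beta^{r_0+\eps}\|f\|_2^2.\label{eq:count}
\end{align}
Consequently, for $r>r_0$,
\begin{equation}\label{eq:smoothing}
\int_\R\lb t\rb^{d-rd/2}\|u(t)\|_r^r\ud t\lesssim\|f\|_2^2.
\end{equation}
\end{proposition}

\begin{proof}
Let $\theta$ range over the $L^{-1/2}$-caps. Suppose that $g_\theta$ has space-time spectrum within $O(1/L)$ of the part of the cone above $O(1)$ caps near $\theta$, and that $|g_\theta|\lesssim(T/L)^{d/2}$. Cone decoupling \cite[Theorem 1.2]{BD} and H\"older's inequality give
\[
\Big\|\sum_\theta g_\theta\Big\|_{r_0}^{r_0}\lesssim L^{1+\eps}\sum_\theta\|g_\theta\|_{r_0}^{r_0}\lesssim T^2L^{\eps-1}\sum_\theta\|g_\theta\|_2^2.
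\]
Since $\sum_\theta g_\theta$ has bounded spectrum and $r_0d/2=d+2$, it follows that
\begin{equation}\label{eq:dec}
T^d\#\Big\{z\in Z_T:\Big|\sum_\theta g_\theta(z)\Big|\gtrsim\frac{T^{d/2}}\beta\Big\}\lesssim\beta^{r_0}L^{\eps-1}\sum_\theta\|g_\theta\|_2^2.
\end{equation}
Take $g_\theta=\phi_Bu_\theta$, where $\phi_B$ is a band-limited Schwartz function adapted to $B$ with $|\phi_B|\ge1$ on $B$. This is allowed by \eqref{eq:sup}. By \eqref{eq:local} and \eqref{eq:energy}, $\sum_\theta\|g_\theta\|_2^2\lesssim T^dL^2$, which proves \eqref{eq:frostman}. Taking instead $L=T$ and a cutoff in $t$ only, we get
\begin{equation}\label{eq:lossy}
T^d\#Z_T\lesssim\beta^{r_0}T^\eps\|f\|_2^2.
\end{equation}

Now let $L\eqsim C_\eps\beta^{8r_0}$. By \eqref{eq:lossy}, in proving \eqref{eq:count} we may suppose that $t\ge L^2$ on $Z$, and also that $Z$ is finite. Consider the planks
\[
\Pi_\theta:=\{(t,x):|t|\le L,\ |x+t\gamma(\theta)|\le L^{1/2},\ |(x+t\gamma(\theta))\cdot(\theta,1)|\le1\},
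\]
which have measure comparable to $L^{1+d/2}$. Set
\[
\mu:=\sum_{z\in Z}t^d,\qquad O_\theta:=Z+L^\eps\Pi_\theta,\qquad S:=L^{-1}\sum_\theta\|\ind_{O_\theta}u_\theta\|_2^2.
\]
One has $u_\theta=\phi_\theta*u_\theta$ for an $L^1$-normalized Schwartz function $\phi_\theta$ adapted to $\Pi_\theta$, with spectrum as required above. Let $g_\theta:=\phi_\theta*(\ind_{Z_T+L^\eps\Pi_\theta}u_\theta)$. Then $g_\theta=u_\theta+O(T^{d/2}L^{-N})$ on $Z_T$. Summing \eqref{eq:dec} over $T$ gives
\begin{equation}\label{eq:muS}
\mu\lesssim\beta^{r_0}L^\eps S.
\end{equation}

To bound $S$, we use duality and the Cauchy--Schwarz inequality:
\[
(LS)^2\lesssim\|f\|_2^2\sum_\theta\iint_{O_\theta\times O_\theta}K_\theta(z-z')u_\theta(z')\overline{u_\theta(z)}\ud z\ud z'.
\]
Here $K_\theta(t,\cdot)$ is the kernel of $e^{ith}|ab_\theta|^2$, and it satisfies \eqref{eq:kernel}. By Plancherel's theorem in $x$, the region $|t-t'|\le L^{1+2\eps}$ contributes $O(L^{2+2\eps}S)$ to the sum.

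In the remaining region we use \eqref{eq:sup} and group the points by the planks that contain them. Translations by $2L^\eps\Pi_\theta$ change the last factor in \eqref{eq:kernel} by at most a constant there, and that factor has bounded sum over $\theta$. So this region contributes at most a multiple of
\[
L^{2+C\eps}\sum_{z\in Z}t^d\sum_{\substack{z'\in Z\\t-t'\gtrsim L^{1+2\eps}}}\Big(\frac{t'}{t(t-t')}\Big)^{d/2}\Big\lb\frac{\dist(x'-x,(t-t')\Sigma)}{L^{1+\eps}}\Big\rb^{-N}.
\]
Split the inner sum dyadically into the ranges $t-t'\eqsim\rho\le t/2$ and $t'\eqsim\rho\le t/2$. Up to rapidly decaying tails, the first range is covered by $O(1)$ balls of radius $\rho$, and the second by $O((t/\rho)^d)$ such balls. By \eqref{eq:frostman}, each range contributes $O(\beta^{r_0}\rho^{1+\eps-d/2})$. Since $d\ge3$ and $\rho\ge L$, we conclude from \eqref{eq:muS} that
\[
S^2\lesssim\|f\|_2^2\big(L^{2\eps}S+\beta^{r_0}L^{C\eps-1/2}\mu\big)\lesssim L^{2\eps}S\|f\|_2^2.
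\]
Together with \eqref{eq:muS}, this proves \eqref{eq:count}.

For \eqref{eq:smoothing}, take $Z$ maximal and sum over dyadic $\beta$, using \eqref{eq:sup}. Negative times are symmetric, and $|t|\le1$ is trivial.
\end{proof}

\subsection{Concentration of energy}

For $R\le T$, set
\[
\E(T,R):=T^{-d}R^{d-1}\int_{J_T}\big\||u(t)|^2*w_R\big\|_2^2\ud t.
\]

\begin{proposition}\label{prop:energy}
The following assertions hold.
\begin{enumerate}
\item $\E(T,R)\lesssim(T/R)\|f\|_{(R)}^2\|f\|_2^2$.
\item If $d\ge2$ and $R\ge\sqrt T$, then $\E(T,R)\lesssim\|f\|_{(R)}^2\|f\|_2^2$.
\item If $d\ge3$, then $\sum_{T\ge R}\E(T,R)\lesssim\log(2R)\|f\|_\infty^2\|f\|_2^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) follows from \eqref{eq:energy}. Now let $d\ge2$. Fix a band-limited $\phi\in\Sw(\R)$ with $|\phi|\ge1$ on $[1,4]$. For dyadic $\rho<T$, let $P_\rho$ project onto the spatial frequencies $\frac1{2\rho}<|\sigma|\le\frac1\rho$, and let $P_T$ project onto $|\sigma|\le\frac1T$. Since $w_R$ is dominated by its convolution with a nonnegative $L^1$-normalized function with spectrum in $B(0,1/R)$,
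\[
\E(T,R)\lesssim R^{d-1}\sum_{R\le\rho\le T}I(T,\rho),\qquad I(T,\rho):=T^{-d}\big\|\phi(t/T)P_\rho|u|^2\big\|_{L^2(\R^{1+n})}^2.
\]

Decompose $u$ into $\ka$-caps, with $\ka:=\max(1/\rho,\rho/T)$. Only products $u_\theta\overline{u_{\theta'}}$ with $|\theta-\theta'|\lesssim\ka$ contribute. At spatial frequency $\sigma$, the time frequency of $\phi(t/T)u_\theta\overline{u_{\theta'}}$ is $\gamma(\theta)\cdot\sigma+O(\ka/\rho)$. As $\Sigma$ is positively curved and $d\ge2$, a slab of width $\ka$ meets $\Sigma$ in area $O(\ka)$. So these spectra overlap $O(\ka^{1-d})$ times, and
\begin{equation}\label{eq:overlap}
I(T,\rho)\lesssim T^{-d}\ka^{1-d}\sum_\theta\int_\R|\phi(t/T)|^2\big\||u_\theta(t)|^2*w_\rho\big\|_2^2\ud t.
\end{equation}

Suppose that $\rho\ge\sqrt T$. The derivatives of order $k$ of $e^{its(\cdot,\theta)}ab_\theta$ are $O((\rho\lb t/T\rb)^k)$. By \eqref{eq:local}, the norm in \eqref{eq:overlap} is at most $C\lb t/T\rb^C\||f_\theta|^2*w_\rho\|_2$. Summing over $\theta$, again by \eqref{eq:local},
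\begin{equation}\label{eq:largerho}
I(T,\rho)\lesssim\rho^{1-d}\big\||f|^2*w_\rho\big\|_2^2\lesssim\rho^{1-d}\|f\|_{(R)}^2\|f\|_2^2.
\end{equation}
This proves (2).

Next, let $d\ge3$, $\|f\|_\infty\le1$ and $\rho<\sqrt T$, so that $\ka=1/\rho$. In the variables $\zeta=(\lambda^{1/2}\xi,\lambda\tau)$, rotate the cap $\theta$ to $e_n$ and rescale it to unit size. Up to a linear function, this turns $h$ into $\ka^2$ times the phase with parameter $\lambda\ka^{-2}$. So \eqref{eq:smoothing} with $r=4>r_0$ gives
\[
\int_\R(\rho^2+|t|)^{-d}\|u_\theta(t)\|_4^4\ud t\lesssim\rho^{2-2d}\|f_\theta\|_2^2.
\]
Since $\sum_{T>\rho^2}T^{-d}|\phi(t/T)|^2\lesssim(\rho^2+|t|)^{-d}$, \eqref{eq:overlap} yields $\sum_{T>\rho^2}I(T,\rho)\lesssim\rho^{1-d}\|f\|_2^2$. The $O(\log2\rho)$ values $T\in[\rho,\rho^2]$ are covered by \eqref{eq:largerho}. Summing over $\rho\ge R$ proves (3).
\end{proof}

\section{Integrals along light rays}\label{sec:rays}

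In this section $\supp\tilde a$ lies in a small ball $\Omega$, and $v$ ranges over a small ball $U\subseteq\R^d$, with $\frac12\le s\le2$ on $\Omega\times U$. Thus $\nabla_vs$ is close to a fixed nonzero vector. Functions of $(x,v)$ are taken to vanish for $v\notin U$. Set
\[
X_\chi u(x,v):=\int_\R\chi(t)e^{-it}u(t,x-t\gamma(v))\ud t=\widehat\chi(1-s(D,v))u(0)(x).
\]
A \emph{bump of length $R$} is a function $\chi$ supported in an interval of length $O(R)$, with $|\chi^{(k)}|\lesssim R^{-k}$ for $k\le N$.

\subsection{A bilinear estimate}

\begin{lemma}\label{lem:bilinear}
Let $\chi_1,\chi_2$ be bumps of length $R$ whose supports are at distance comparable to $R$. Let $u_i(t)=e^{ith(D)}f_i$ with $\supp\widehat{f_i}\subseteq\Omega$. Suppose that $|\xi_1/\tau_1-\xi_2/\tau_2|\ge\ka\ge0$ on these supports. Then
\[
\|X_{\chi_1}u_1\,X_{\chi_2}u_2\|_2^2\lesssim\min(\ka^{-1},R^{1/2})R^{2-d}\|f_1\|_2^2\|f_2\|_2^2.
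\]
\end{lemma}

\begin{proof}
We use the form \eqref{eq:form}. For frequencies $\eta_1,\eta_2$, let $\mathbf p_i:=(h(\eta_i),\eta_i)$, $P:=\mathbf p_1+\mathbf p_2$ and
\[
\mu:=[P,P]^{1/2}\eqsim|\xi_1/\tau_1-\xi_2/\tau_2|.
\]
Then $\mathbf p_1-\mathbf p_2=\mu e$, where $e$ lies in the unit sphere $S_P\cong S^d$ of the Euclidean space $(P^\perp,-[\cdot,\cdot])$. The invariant measure on the cone is comparable to $\mathrm d\eta$. Computing in the rest frame of $P$, one therefore finds $\mathrm d\eta_1\ud\eta_2\eqsim\mu^{d-2}\ud P\ud e$.

Let $\ell(v)$ be the null vector with $[(P_0,\eta),\ell(v)]=P_0-\gamma(v)\cdot\eta$ for all $(P_0,\eta)$. It is a multiple of $(h(v,1),v,1)$. For fixed $P$, write
\[
\ell(v)=\frac{\alpha(v)}\mu\Big(\frac P\mu+\vartheta(v)\Big),\qquad\alpha(v):=s(\eta_1,v)+s(\eta_2,v),\quad\vartheta(v)\in S_P.
\]
Then $s(\eta_1,v)-s(\eta_2,v)=\alpha[e,\vartheta]$, and $\alpha\eqsim|\nabla\alpha|\eqsim1$. Differentiation gives $-[\mathrm d\ell,\mathrm d\ell]=(\alpha/\mu)^2|\mathrm d\vartheta|^2$, so the injective map $\vartheta$ satisfies $|\mathrm d\vartheta|\eqsim\mu|\mathrm dv|$. Since $[(1,0),\ell(v)]=1$, it maps each level set of $\alpha$ into a hyperplane section of $S_P$.

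In these coordinates, the spatial Fourier transform of the product at $\sigma$ is
\begin{equation}\label{eq:fibre}
\int\mu^{d-2}G_{P,\alpha(v)}(\vartheta(v))\ud P_0,\qquad P=(P_0,\sigma),
\end{equation}
where
\begin{align*}
G_{P,\alpha}(\vartheta)&:=\int_{S_P}\int_\R k_\alpha(r)e^{ir\alpha[e,\vartheta]/2}\ud r\,F_P(e)\ud e,\\
k_\alpha(r)&:=\int_\R\chi_1(t+\tfrac r2)\chi_2(t-\tfrac r2)e^{it(\alpha-2)}\ud t,
\end{align*}
and $\int\mu^{d-2}\|F_P\|_2^2\ud P\lesssim\|f_1\|_2^2\|f_2\|_2^2$. The function $k_\alpha$ is $\Lambda(\alpha):=R\lb R(\alpha-2)\rb^{-2}$ times a bump of length $R$, supported where $|r|\eqsim R$.

Fix $\alpha$. On spherical harmonics of degree $k$, the kernel $e^{ire\cdot\vartheta}$ acts as $c_di^kr^{(1-d)/2}J_{k+(d-1)/2}(r)$. For $\nu\ge0$ and $y\in\R$, Weber's integral
\[
\int_0^\infty J_\nu(r)r^{iy}\ud r=2^{iy}\,\Gamma\big(\tfrac{\nu+1+iy}2\big)\big/\Gamma\big(\tfrac{\nu+1-iy}2\big)
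\]
has modulus one. By Mellin inversion, the integral of $J_\nu$ against a bump on $\{r\eqsim R\}$ is thus bounded uniformly in $\nu$ and $R$. A derivative in $\vartheta$ only produces a factor $r\alpha e/2$. Hence
\[
\|G_{P,\alpha}\|_2+R^{-1}\|\nabla G_{P,\alpha}\|_2\lesssim\Lambda(\alpha)R^{(1-d)/2}\|F_P\|_2.
\]
The trace inequality $\int_\Gamma|G|^2\lesssim\|G\|_2(\|G\|_2+\|\nabla G\|_2)$ holds uniformly over hyperplane sections $\Gamma$ of the sphere; integrate along meridians from $\Gamma$ into the larger cap. By the coarea formula,
\[
\int_U\Lambda(\alpha(v))^{-1}|G_{P,\alpha(v)}(\vartheta(v))|^2\ud v\lesssim\mu^{1-d}R^{2-d}\|F_P\|_2^2.
\]

Finally, $\partial_{P_0}\alpha=1$ and $\partial_{P_0}\mu^2\eqsim1$. Splitting at $\mu=R^{-1/2}$, we see that $\int\Lambda(\alpha)\mu^{-1}\ud P_0\lesssim\min(\ka^{-1},R^{1/2})$ on the relevant range. Apply the Cauchy--Schwarz inequality to \eqref{eq:fibre} with the weight $\Lambda(\alpha)\mu^{-1}$, and integrate over $v$ and $\sigma$.
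\end{proof}

\subsection{Two ends}

For each $T$, fix a bump $\chi_T$ of length $T$ supported in $J_T$. For $R\le T$ and $i\in\Z$, set
\[
G_Tf:=T^{-1-d/2}X_{\chi_T}u,\qquad A_{R,i}:=R^{-1}T^{-d/2}X_{\chi_Tb(\cdot/R-i)}u.
\]
Define $A_{R,i}^\theta$ in the same way from $u_\theta$. Let $M_{T,1}:=\max_i|A_{1,i}|$, and
\[
M_{T,R}:=\max_{2N_0\le|i-i'|\le10N_0}\min(|A_{R,i}|,|A_{R,i'}|)\quad(R>1).
\]
We claim that
\begin{equation}\label{eq:twoends}
|G_Tf|\lesssim\sum_{R\le T}\frac RTM_{T,R}.
\end{equation}
Fix $(x,v)$ and consider a sum $\sum_iy_iRA_{R,i}$ over at most $4N_0$ consecutive indices, with $0\le y_i\le1$. For $R=T$, the value $TG_Tf(x,v)$ is such a sum. By \eqref{eq:refine}, we can rewrite the sum at scale $R/2$, with at most $9N_0$ indices and with coefficients in $[0,1]$. Among these indices, let $i^*$ maximize $|A_{R/2,i}|$. The terms with $|i-i^*|\ge2N_0$ contribute $O(RM_{T,R/2})$, and the others form a sum of the original type. Iteration proves \eqref{eq:twoends}.

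Next, let $\ka\ge T^{-1/2}$. By \eqref{eq:kernel} and \eqref{eq:transversal}, the kernel of $f\mapsto A_{R,i}^\theta(\cdot,v)$ is bounded by a multiple of
\[
R^{-1}T^{-d}\Big\lb\frac{\dist(y,t_i(\gamma(v)-\Sigma))}R\Big\rb^{-N}\Big\lb\frac{\dist(y,J_T(\gamma(v)-\gamma(\theta)))}{\ka T}\Big\rb^{-N},
\]
where $t_i$ is any point in the support of the bump. This function is adapted to the intersection of a slab of thickness $R$ with a transversal tube of radius $\ka T$. Its integral is therefore $O(\ka^d)$. For $\rho\le\min(R,\ka T)$ it is essentially constant on cubes of side $\rho$, so
\begin{equation}\label{eq:cap}
|A_{R,i}^\theta(x,v)|\lesssim\ka^d\sup_Q\Big\lb\frac{\dist(x,Q)}T\Big\rb^{-N}\fint_Q|f|,
\end{equation}
where $Q$ ranges over the dyadic cubes of side $\rho$.

\begin{lemma}\label{lem:level}
If $\|f\|_{(\min(R,\sqrt T))}\le1$, then $M_{T,R}\lesssim1$ and
\[
T^d|\{M_{T,R}>1/\beta\}|\lesssim\beta^{r_1}R^{-n}\E(T,R)\quad(\beta>0).
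\]
\end{lemma}

\begin{proof}
The first claim is \eqref{eq:cap} with $\ka=1$, so we may suppose that $\beta\gtrsim1$. For $R=1$, use Chebyshev's inequality and
\[
\sum_i\|A_{1,i}\|_4^4\lesssim T^{-2d}\int_{J_T}\|u(t)\|_4^4\ud t\lesssim T^{-d}\E(T,1).
\]
Now let $R>1$. Fix $i,i'$ as in the definition of $M_{T,R}$, and let $Y$ be the set where both $|A_{R,i}|$ and $|A_{R,i'}|$ exceed $1/\beta$. It suffices to prove
\begin{equation}\label{eq:Y}
|Y|\lesssim\beta^{r_1}R^{-1}T^{-2d}\big\||u(t_0)|^2*w_R\big\|_2^2
\end{equation}
for all $t_0\in J_T$ with $|t_0-Ri|\lesssim R$. One then averages over $t_0$ and sums over $i,i'$.

First suppose that $\beta\le cR^{d/2}$, and fix a point of $Y$. For $\ka\in[R^{-1/2},1]$, let $\mathfrak a(\ka)$ be the maximum of $|A_{R,i}^\theta|$ and $|A_{R,i'}^\theta|$ over all $\ka$-caps. Then $\mathfrak a(1)\gtrsim1/\beta$. Moreover, $\mathfrak a(2\ka)\lesssim\mathfrak a(\ka)$ by \eqref{eq:refine}, and $\mathfrak a(\ka)\lesssim\ka^d$ by \eqref{eq:cap}. For a small constant $c'$, let $\ka$ be maximal with $\mathfrak a(\ka)\le c'/\beta$. Then $\ka\gtrsim\beta^{-1/d}$ and $\mathfrak a(\ka)\gtrsim1/\beta$. So, possibly after interchanging $i$ and $i'$, some $\ka$-cap $\theta$ satisfies
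\begin{equation}\label{eq:broad}
|A_{R,i}^\theta|\gtrsim\frac1\beta,\qquad\Big|A_{R,i'}-\sum_{|\theta'-\theta|\le C\ka}A_{R,i'}^{\theta'}\Big|\ge\frac1{2\beta}.
\end{equation}
The two waves in \eqref{eq:broad} have $\ka$-separated directions.

We now localize. Use the variable $y=x-t_0\gamma(v)$, and regard $u(t_0)$ as the initial datum. Tile $\Rn$ by cubes $Q$ of side $R$, and set $g_Q:=\tilde a(D)(\ind_{CQ}u(t_0))$. For $y\in Q$, replacing $u(t_0)$ by $g_Q$ changes each term in \eqref{eq:broad} by $O(R^{-N}T^{-d/2}|u(t_0)|*w_R(y))$. This follows from nonstationary phase, since $\ka\ge R^{-1/2}$. By Chebyshev's inequality in $L^4$, the set where this error exceeds a small multiple of $1/\beta$ obeys \eqref{eq:Y}. By Lemma \ref{lem:bilinear}, the rest of $Y$ has measure at most a multiple of
\[
\frac{\beta^4}{R^4T^{2d}}\sum_{\ka\gtrsim\beta^{-1/d}}\sum_{\theta,Q}\frac{R^{2-d}}\ka\|b_\theta(D)g_Q\|_2^2\|g_Q\|_2^2\lesssim\frac{\beta^{r_1}}{R^{2+d}T^{2d}}\sum_Q\|g_Q\|_2^4.
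\]
As $\sum_Q\|g_Q\|_2^4\lesssim R^n\||u(t_0)|^2*w_R\|_2^2$, we obtain \eqref{eq:Y}.

If $\beta>cR^{d/2}$, localize $A_{R,i}$ and $A_{R,i'}$ themselves and apply Lemma \ref{lem:bilinear} with $\ka=0$. Since $R^{1/2}\lesssim\beta^{1/d}$, this gives \eqref{eq:Y} again.
\end{proof}

\subsection{Combining time scales}

At the endpoint $\delta=\delta(p)$ there is no decay in $T$. We compensate by showing that $G_Tf$ gains under local averaging. For a function $F$ associated with the scale $T$, write
\[
\A_{L,L'}F(x,v):=\fint_{|y|\le L}\fint_{|w|\le L'/T}|F(x+y,v+w)|\ud w\ud y.
\]

\begin{proposition}\label{prop:key}
Let $p\in(2,\infty)$ satisfy $p\ne n$ and $\delta(p)\ge0$. Then there is a $c>0$ such that, for all $L,L'$ and $f\in L^p(\Rn)$,
\[
\sum_{T\ge L}\big\|T^{d/2-\delta(p)}\A_{L,L'}G_Tf\big\|_{L^p(\Rn\times\R^d)}^p\lesssim(LL')^{-c}\|f\|_p^p.
\]
\end{proposition}

\begin{proof}[Proof for $p>n$]
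Here $p\ge4+\frac2d$ and $p(\frac d2-\delta(p))=2d+1$. Let $r>\max(n,r_1)$. We first show that, for a small $c_0>0$,
\begin{equation}\label{eq:single}
T^{2d+1}\|G_Tf\|_r^r\lesssim\|f\|_2^2\qquad\text{if }\|f\|_{(H)}\lesssim1\text{ and }H\le T^{c_0}.
\end{equation}
For $R\ge\sqrt T$, Lemma \ref{lem:level} gives
\[
T^{2d+1}\big\|\tfrac RTM_{T,R}\big\|_r^r\lesssim(R/T)^{r-n}\E(T,R)\lesssim(R/T)^c\|f\|_2^2.
\]
In the last step we used Proposition \ref{prop:energy}(2) if $d\ge3$. If $d\le2$, then $r-n>1$ and part (1) suffices. For $R<\sqrt T$, apply the same argument to the bounded function $H^{-n/2}\tilde a(D)f$, with part (3) in place of part (2). The additional factor $H^C\log(2R)$ is absorbed by half of the power $(R/T)^c$. Now \eqref{eq:twoends} yields \eqref{eq:single}.

Next, we sum over $T$. Let $\|f\|_\infty\le1$ and $\beta\ge1$. Let $H\eqsim C\beta^{2/d}$, and let $\theta$ range over the $H^{-1}$-caps. With $\mathbb E_T$ the operator of averaging over dyadic cubes of side $T$, set
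\[
e_{\theta,T}:=H^{-d}+\mathbb E_T|f_\theta|^2,\qquad S_{\theta,T}:=\{e_{\theta,T/H}>8e_{\theta,T}\}.
\]
For $T^{c_0}\ge H$, define
\[
f^T:=\sum_\theta(\tilde ab_\theta)(D)(\ind_{S_{\theta,T}}f_\theta).
\]
By \eqref{eq:local}, $\|f^T\|_{(H)}\lesssim1$ and $\sum_\theta e_{\theta,T}\lesssim1$. Apply \eqref{eq:cap} to each $\ind_{\Rn\setminus S_{\theta,T}}f_\theta$, with $R=T$ and $\rho=T/H$. With $Q$ ranging over the dyadic cubes of side $T$, we get
\[
|G_T(f-f^T)(x,v)|\lesssim H^{-d}\sum_Q\Big\lb\frac{\dist(x,Q)}T\Big\rb^{-N}\sum_\theta\big(e_{\theta,T}|_Q\big)^{1/2}\lesssim H^{-d/2}.
\]
By the choice of $H$, the left-hand side is at most $1/(2\beta)$.

The norms of the $f^T$ are controlled by a telescoping entropy sum. The function $x\log(x/y)-x+y$ is nonnegative, and it is at least $x$ if $x>8y$. With $\Theta(x):=x\log(H^dx)$, it follows that
\[
\int_{S_{\theta,T}}|f_\theta|^2\le\int_{S_{\theta,T}}e_{\theta,T/H}\le\int_{\Rn}\Theta(e_{\theta,T/H})-\int_{\Rn}\Theta(e_{\theta,T}).
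\]
Also $0\le\int\Theta(e_{\theta,T})\lesssim\log(H)\|f_\theta\|_2^2$, since $f_\theta$ is bounded. The sum over $T$ splits into $\log_2H$ telescoping sums. Hence $\sum_T\|f^T\|_2^2\lesssim(\log H)^2\|f\|_2^2$.

Apply \eqref{eq:single} to $f^T$ if $T^{c_0}\ge H$. For the $O(\log2\beta)$ other values of $T$, apply it to $f$, with $1$ in place of $H$. This gives
\[
\sum_TT^{2d+1}|\{|G_Tf|>1/\beta\}|\lesssim\beta^r(\log2\beta)^2\|f\|_2^2.
\]
Since $|G_Tf|\lesssim1$, the map $f\mapsto(G_Tf)_T$ is of restricted type, for the weight $T^{2d+1}$, at every exponent above $\max(n,r_1)$. By Marcinkiewicz interpolation it is of strong type there. The same then holds for $f\mapsto(\A_{L,L'}G_Tf)_{T\ge L}$.

Finally, let $\|f\|_\infty\le1$ and let $B$ be a ball of radius $T$. By \eqref{eq:kernel}, the part of $f$ outside $CB$ contributes $O(T^{-N})$ to $G_Tf$ on $B\times U$. So \eqref{eq:single} gives $\int_{B\times U}|G_Tf|^r\lesssim T^{-d}$. By H\"older's inequality,
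\[
\|\A_{L,L'}G_Tf\|_\infty\lesssim(LL')^{-1/r}\|f\|_\infty\quad(T\ge L).
\]
Interpolate this with the strong type bound at an exponent $r<p$.
\end{proof}

\begin{proof}[Proof for $p<n$]
Here $d\ge4$, $p\ge\frac{2d}{d-2}$ and $\frac d2-\delta(p)=1+\frac dp$. By Marcinkiewicz interpolation, it suffices to prove
\begin{equation}\label{eq:restricted}
\sum_{T\ge L}T^d\|T\A_{L,L'}G_Tf\|_r^r\lesssim(LL')^{-c}\|f\|_2^2
\end{equation}
for $\|f\|_\infty\le1$ and all $r$ near $p$. Fix $R$ and $\beta\gtrsim1$, and set $Y_T:=\{M_{T,R}>1/\beta\}$ for $T\ge R$.

Let $\chi$ be a bump of length $R$, and $g$ any function on $\R^{1+n}$. The spatial Fourier transform of $X_\chi\tilde a(D)g$ is $\tilde a(\eta)\widehat{\chi g}(1+\gamma(v)\cdot\eta,\eta)$. Since $|\nabla_v(\gamma(v)\cdot\eta)|\eqsim1$, the operator $X_\chi\tilde a(D)$ has norm $O(1)$ on $L^2$. It has norm $O(R)$ on $L^\infty$, and thus $O(R^{1-2/\tilde r})$ on $L^{\tilde r}$. Combine this, for $\tilde r=r_0+\eps$, with \eqref{eq:smoothing}. Together with Lemma \ref{lem:level} and Proposition \ref{prop:energy}(3), we obtain
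\[
\sum_TT^d|Y_T|\lesssim\min\big(\beta^{r_0+\eps}R^{-2},\ \beta^{r_1}R^{\eps-n}\big)\|f\|_2^2.
\]
We claim that, for $r$ near $p$,
\begin{equation}\label{eq:decay}
\sum_TT^d|Y_T|\lesssim\beta^{r-c}R^{-r-c}\|f\|_2^2.
\end{equation}
For $r_1<p<n$, use the second bound. For $p\le r_1$, write $p=(1-\alpha)r_0+\alpha r_1$. A geometric mean with weight slightly below $\alpha$ gives \eqref{eq:decay}, provided that $2+\alpha(d-1)>p$. This condition is affine in $p$. It holds at $p=r_1$ because $n>r_1$. It holds at $p=\frac{2d}{d-2}$ because there
\[
\alpha(d-1)=\frac4{d-2}\cdot\frac{2d-2}{2d-3}>p-2.
\]

It remains to gain in $L_*:=\max(L,L')$. If $(x,v)\in Y_T$, then the ray $t\mapsto(t,x-t\gamma(v))$ contains a point with $t\in J_T$ and $|u|\gtrsim T^{d/2}/\beta$. Let $Z_T$ be a maximal $1$-separated set of such points. Let $Y^z$ be the set of $(x,v)$ whose ray passes within distance $1$ of $z$, so that $\ind_{Y_T}\le\sum_{z\in Z_T}\ind_{Y^z}$.

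The function $\A_{L,L'}^2\ind_{Y^{z'}}$ is $O(L_*^{-d})$, and on $\Rn\times U$ it is supported on rays that pass within $O(L_*)$ of $z'$. Such rays form a subset of $Y^z$ of measure $O(\min(1,L_*/|z-z'|)^d)$. Therefore
\[
\lb\A_{L,L'}\ind_{Y^z},\A_{L,L'}\ind_{Y^{z'}}\rb\lesssim(L_*+|z-z'|)^{-d}.
\]
For $T\ge L$ this inner product vanishes unless $|z-z'|\lesssim T$. By \eqref{eq:frostman} and \eqref{eq:count},
\[
\sum_{T\ge L}T^d\|\A_{L,L'}\ind_{Y_T}\|_2^2\lesssim\beta^CL_*^{-1}\|f\|_2^2.
\]
Now $\|\A_{L,L'}\ind_{Y_T}\|_r^r$ is at most both $|Y_T|$ and $\|\A_{L,L'}\ind_{Y_T}\|_2^2$. A geometric mean with \eqref{eq:decay} gives
\[
\sum_{T\ge L}T^d\|\A_{L,L'}\ind_{Y_T}\|_r^r\lesssim\beta^{r-c}R^{-r-c}L_*^{-c}\|f\|_2^2.
\]
By \eqref{eq:twoends}, $T|G_Tf|\lesssim\sum_{R,\beta}(R/\beta)\ind_{\{M_{T,R}>1/\beta\}}$, with $\beta\gtrsim1$ dyadic. Minkowski's inequality then proves \eqref{eq:restricted}.
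\end{proof}

Let $E_LF(x,v)$ denote the average of $|F(\cdot,v)|$ over $B(x,L)$.

\begin{corollary}\label{cor:sum}
Let $p$ be as in Proposition \ref{prop:key}, and let $\phi\in C_c^\infty(U)$. Then
\[
\Big\|\sum_{T\ge L}T^{-1-\delta(p)}E_L(\phi X_{\chi_T}u)\Big\|_p\lesssim L^{-c}\|f\|_p.
\]
\end{corollary}

\begin{proof}
We may suppose that the sum, which we call $F$, is finite. Set $F_T^\alpha:=T^{d/2-\delta(p)-|\alpha|}\partial_v^\alpha(\phi G_Tf)$. A derivative in $v$ produces a factor $t\,\partial\gamma(v)\cdot\eta$, so Proposition \ref{prop:key} applies to each family $(F_T^\alpha)_T$.

Consider the mean oscillation of $F(x,\cdot)$ on $B(v,\rho)$, for dyadic $\rho$. A term with $L':=T\rho\ge1$ contributes at most $2\A_{L,L'}F_T^0(x,v)$. By the Sobolev inequality on $B(v,1/T)$, a term with $T\rho<1$ contributes at most $CT\rho\sum_{|\alpha|\le n}\A_{L,1}F_T^\alpha(x,v)$. Hence the Euclidean sharp maximal function of $F$ in the variable $v$ is bounded by a multiple of
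\[
\sum_{|\alpha|\le n}\sum_{L'}\sup_{T\ge L}\A_{L,L'}F_T^\alpha.
\]
Apply the Fefferman--Stein inequality in $v$, and bound the supremum by the $\ell^p$ norm.
\end{proof}

\section{Characterizations by rough cutoffs}\label{sec:char}

By Proposition \ref{prop:lower}, it remains to decide when \eqref{eq:upper} holds. Smooth summands of $m$ can be discarded, by Lemma \ref{lem:smooth}. Fix $\chi\in C_c^\infty((-2,\frac32))$ with $\chi=1$ on $[-1,\frac54]$. For $f\in\Sw(\Rn)$, set $g_\w:=\ph_\w^\chi(D)f$. Then $V_mf(\cdot,\w)=m(s_\w(D))g_\w$.

\subsection{General profiles}

\begin{proof}[Proof of Theorem \ref{thm:profiles}]
After subtracting a smooth function, which affects neither \eqref{eq:condition} nor \eqref{eq:upper}, we may suppose that $\supp m\subseteq(0,1]$. Choose a real-valued $\chi_1\in C_c^\infty((0,\frac54))$ with $\chi_1=1$ on $\supp m$. For a sequence $k=(k_t)_{t\in\Z}$, set
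\[
\mathcal B(k,f)(\cdot,\w):=\sum_tk_te^{its_\w(D)}\chi_1(s_\w(D))g_\w.
\]
Expanding $m$ in a Fourier series, we get $V_mf=\mathcal B(\widehat m/2\pi,f)$. By \eqref{eq:polar} and Parseval's identity, $\mathcal B:\ell^2\times L^2\to L^2(\Sp)$ is bounded.

Apply Lemma \ref{lem:sharp} to the single function $m_T(s)=e^{-its}\chi_1(s)$, with $T\eqsim\lb t\rb$, and to $g\in L^2\cap L^\infty$. Then $F_{j,l}=0$ if $2^{l/2}>T$. Otherwise, after a rotation, \eqref{eq:rescale} with $\lambda=4^j$ and $v=0$ shows that \eqref{eq:energy} applies, and
\[
E_{j,l}F_{j,l}\lesssim(2^{-l/2}T)^{d/2}\|g\|_\infty.
\]
Hence $\|F^\#\|_\infty\lesssim\lb t\rb^{d/2}\|g\|_\infty$. By duality,
\[
\|e^{its_\w(D)}\chi_1(s_\w(D))g_\w\|_1\lesssim\lb t\rb^{d/2}\|g_\w\|_{H^1_\w}.
\]
Lemma \ref{lem:smooth} now gives $\|\mathcal B(k,f)\|_1\lesssim\|\lb t\rb^{d/2}k_t\|_{\ell^1}\|f\|_{\mathcal H^1_{FIO}}$. By bilinear complex interpolation,
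\[
\|\mathcal B(k,f)\|_p\lesssim\big\|\lb t\rb^{d(\frac1p-\frac12)}k_t\big\|_{\ell^p}\|f\|_{\Hp}.
\]
So \eqref{eq:condition} is sufficient.

Conversely, assume \eqref{eq:upper}. Testing on radial $f$ shows that $K:=\mathcal F^{-1}(\phi\,m(s_{e_n}))\in L^p$ for each radial $\phi\in C_c^\infty(\Rn\setminus\supp q)$. Take $\lambda=1$, so that $h=s_{e_n}$. Choose $a\in C_c^\infty(\{\tau>0,\ 0<h<\frac54\})$, supported far from the origin, such that $h$ pushes $a\ud\eta$ forward to $\chi_1\ud s$. If $\phi=1$ on $\supp a$, then
\[
\widehat m(t)=\int\widehat K(\eta)a(\eta)e^{-ith(\eta)}\ud\eta\quad(t\in\Z).
\]
View the right-hand side as an operator acting on arbitrary $K$. It maps $L^2$ to $\ell^2$, by Parseval's identity and the Cauchy--Schwarz inequality on the level sets of $h$. It maps $L^1$ to $\ell^1$ with weight $\lb t\rb^{d/2}$, by \eqref{eq:kernel} and \eqref{eq:transversal} with $v=0$. Interpolation bounds the sum in \eqref{eq:condition} by $C\|K\|_p^p$.
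\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\chi_0,\chi_1\in C_c^\infty((\frac78,\frac98))$ with $\chi_0=1$ near $1$ and $\chi_1=1$ on $\supp\chi_0$. Write
\[
\chi_0(s)m(s)=\int_\R k(t)e^{it(s-1)}\ud t.
\]
Then $k$ is a symbol of order $-1-\delta$, and $k(t)=c_\pm|t|^{-1-\delta}+O(|t|^{-2-\delta})$ as $t\to\pm\infty$, with $c_\pm\ne0$. So \eqref{eq:condition} holds exactly when $\delta>\frac np-\frac{n+1}2$. Since $\delta(p)<0$ for $p\le2$, Theorem \ref{thm:profiles} settles that case. From now on, let $p>2$.

\emph{Sufficiency.} The function $\delta(\cdot)$ is continuous and increasing, it tends to $d/2$ at infinity, and $\delta(n)=(d^2-3d-2)/(2n)\ne0$. So if $p$ and $\delta$ satisfy the stated conditions, then there is a $\tilde p\ge p$ with $\tilde p\ne n$ and $0\le\delta(\tilde p)\le\delta$. By interpolation with the exponent $2$, we may suppose that $p=\tilde p$.

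A smooth dyadic partition of $k$ writes $m$, up to a smooth function, as $\sum_Tm_T$, where
\[
m_T(s)=\chi_1(s)\sum_\pm T^{-1-\delta(p)}\int\chi_T^\pm(t)e^{\pm it(s-1)}\ud t.
\]
The $\chi_T^\pm$ are bumps of length $T$ on $J_T$, because $\delta\ge\delta(p)$. The partial sums are uniformly bounded, since they are $\chi_1$ times differences of mollifications of $\chi_0m$. By Fatou's lemma we may truncate the sums over $T$ and $j$. Now apply Lemma \ref{lem:sharp} with $g=g_\w$. In view of Lemma \ref{lem:smooth}, it suffices to show that
\begin{equation}\label{eq:final}
\sum_j\int_{S^{n-1}}\|E_{j,l}F_{j,l}\|_p^p\ud\w\lesssim2^{-cl}\int_{S^{n-1}}\|g_\nu\|_p^p\ud\nu.
\end{equation}

Fix $j$ and $\nu$, and let $|\w-\nu|\le c2^{-j}$. Then $\chi(s_\w)=\chi(s_\nu)=1$ on the support of $\Psi_j\chi_1(s_\w)$. So $F_{j,l}$ does not change if $g_\w$ is replaced by $g_\nu$. Rotate $\nu$ to $e_n$ and rescale as in \eqref{eq:rescale}, with $\lambda=4^j$. Then $v$ ranges over a small ball, $\mathrm d\w\eqsim2^{-jd}\ud v$, and the relevant frequencies are covered by $O(1)$ balls $\Omega$ as in Section \ref{sec:rays}.

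The average $E_{j,l}$ becomes an average over a set comparable to a ball of radius $L\eqsim2^{l/2}$. The factor $\chi_1(s(D,v))$ is a convolution with a kernel of bounded $L^1$ norm, so it can be dropped. The map $f\mapsto\overline{f(-\cdot)}$ interchanges the two signs. Hence Corollary \ref{cor:sum} yields
\[
2^{jd}\int_{|\w-\nu|\le c2^{-j}}\|E_{j,l}F_{j,l}\|_p^p\ud\w\lesssim2^{-cl}\|\Psi_j(D)g_\nu\|_p^p.
\]
Integrate over $\nu$, and use that $\sum_j\|\Psi_j(D)g\|_p^p\lesssim\|g\|_p^p$ for $p\ge2$. This proves \eqref{eq:final}.

\emph{Necessity.} We test \eqref{eq:upper} on a wave that focuses along a light ray. Fix $\zeta_0\notin\supp q$ with $s_{e_n}(\zeta_0)=1$ and $\zeta_0\cdot e_n>0$. Let $a\ge0$ be smooth and supported close to $\zeta_0$, with $a(\zeta_0)>0$. Let $0\le\chi_2\in C_c^\infty((1,4))$ equal $1$ on $[\frac32,\frac72]$. For large $T$, define
\[
\widehat f(\zeta):=|\zeta|^{-d/4}a(\zeta)\int\chi_2(t/T)e^{-it(s_{e_n}(\zeta)-1)}\ud t.
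\]
Then $\|f\|_2\lesssim T^{1/2}$, and $\|f\|_\infty\lesssim T^{-d/2}$ by \eqref{eq:kernel} and \eqref{eq:transversal}. Hence
\begin{equation}\label{eq:testnorm}
\|f\|_{\Hp}^p\eqsim\|f\|_p^p\lesssim T^{n-pd/2}.
\end{equation}
Write $\w=e_n+\rho e$ with $|e|=1$ and $\rho$ small, and let $x=t_0\rho e+y$ with $|y|\le c$. Then
\[
V_mf(x,\w)=\iint k(t)\chi_2\Big(\frac{t-r}T\Big)\,\Xi\big(r,\rho(t-t_0)\big)\ud r\ud t,
\]
where
\[
\Xi(r,r'):=(2\pi)^{-n}\int a(\zeta)e^{iy\cdot\zeta}e^{ir(s_{e_n}(\zeta)-1)-ir'e\cdot\zeta}\ud\zeta.
\]
The vector $e$ is almost orthogonal to $e_n$, whereas $\nabla s_{e_n}(\zeta_0)$ is not. So these two vectors are uniformly independent, and $\Xi$ lies in a bounded subset of $\Sw(\R^2)$.

First take $t_0=0$ and $\rho\le c/T$. Up to a constant, $\int\Xi(r,0)\ud r$ is the integral of $ae^{iy\cdot\zeta}$ against a positive density on $\{s_{e_n}=1\}$. Its modulus is therefore bounded below. Since
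\[
V_mf(x,\w)=\int k(t)\chi_2(t/T)\ud t\int\Xi(r,0)\ud r+O\big((c+T^{-1})T^{-\delta}\big),
\]
we obtain $\|V_mf\|_p^p\gtrsim T^{-p\delta-d}$. By \eqref{eq:testnorm}, $\delta\ge\frac d2-\frac{d+n}p$. This is the required condition for $p>n$.

Now let $2<p\le n$, so that $n\ge3$. Take $t_0\in[2T,3T]$ and $C/T\le\rho\le1/C$. Let $e$ be close to a fixed unit vector orthogonal to both $e_n$ and $\zeta_0$. Then $\iint\Xi$ is the integral of $ae^{iy\cdot\zeta}$ against a positive density on $\{s_{e_n}=1,\ e\cdot\zeta=0\}$, and its modulus is bounded below. Moreover,
\[
V_mf(x,\w)=\rho^{-1}k(t_0)\Big(\iint\Xi+O\big((\rho T)^{-1}\big)\Big).
\]
For each such $\w$, the points $x$ fill a set of measure at least $c\rho T$. Therefore
\[
\|V_mf\|_p^p\gtrsim T^{1-p-p\delta}\int_{C/T}^{1/C}\rho^{n-p}\frac{\ud\rho}\rho.
\]
Comparison with \eqref{eq:testnorm} gives $\delta\ge\frac d2-1-\frac dp=\delta(p)$. For $p=n$ the integral grows like $\log T$, so the inequality must be strict.

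Finally, $p_n$ is the solution of $\delta(p)=0$, and $p_n\ne n$. The case $\delta=0$ thus gives the statement about sharp cutoffs.
\end{proof}

\begin{remark}
We do not have a description of all $p$-admissible profiles for $p>2$. It cannot be obtained by replacing $p$ by $p'$ in \eqref{eq:condition}. Indeed, the sharp cutoff satisfies that condition only for $p<\frac{2n}{n-1}$, whereas it remains admissible up to $p=p_n$. Rough cutoffs for $p\le1$, and profiles that are singular at $0$, are not treated here.
\end{remark}

\end{document}
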